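# A Short Proof of the Reduction from Dyck Edit Distance to String Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many edits does it take to balance a string of $n$ parentheses of $s$ types? Saha showed that this number, $OPT$, can be approximated in near-linear time by a reduction to string edit distance. Koucký and Saks simplified the reduction and made it deterministic. We give a short proof that rests on one fact: if parentheses are paired without regard to type, then deleting one symbol changes the set of unpaired positions in exactly one element. From a $\beta(n)$-approximation for string edit distance with running time $\alpha(n)$, we obtain an $O(\beta(n)\log OPT)$-approximation for $\mathrm{Dyck}(s)$ with running time $O(n)+\alpha(n)$. The reduction is deterministic, and it can be run with a single call to the string algorithm.

## 1 Introduction

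The language $\mathrm{Dyck}(s)$ consists of the balanced strings over $s$ types of parentheses. Thus `[()]{}` belongs to $\mathrm{Dyck}(3)$, while `[(]){}` does not. Given a string $\sigma$ of length $n$, let $d=OPT$ be the least number of insertions, deletions and substitutions that make it balanced. Dynamic programming finds $d$ in cubic time [1]. Saha [13] proved that it can be approximated almost as quickly as the edit distance between two strings.

Let StrEdit be an algorithm that takes two strings of total length $n$, runs in time $\alpha(n)$, and returns an alignment whose cost is at most $\beta(n)$ times their edit distance. As in [13], we take $\beta\ge1$ to be nondecreasing and $\alpha$ to be superadditive. Let $z$ be the number of *blocks* that remain when all balanced substrings of $\sigma$ have been erased. A block is a maximal run of open parentheses followed by a maximal run of close ones.

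Saha's main theorem [13, Theorem 3] gives approximation factor $O(\beta(n)\log z\sqrt{\log d})$ in time $O(n\log n+\alpha(n))$, with probability at least $1-1/n-1/d$. A variant gives factor $O(\frac1\epsilon\beta(n)\log z)$ in time $\tilde O(n^{1+\epsilon}+\alpha(n))$. We prove the factor $O(\beta(n)\log z)$ deterministically in time $O(n)+\alpha(n)$, which implies both. (Logarithms inside $O(\cdot)$ are read as at least $1$.) A deterministic reduction with logarithmic loss is already known [11]. The contribution here is the proof, which uses no outside result.

### 1.1 Related Work

Saha [13] cuts $\sigma$ into string edit distance instances in $O(\log z)$ phases, guided by a random deletion process. Her analysis maps that process to a gambler's ruin walk, estimates hitting times, and tracks errors from phase to phase. We keep her preprocessing, her passage to deletions only, and her plan of logarithmically many layers of instances.

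The closest work, and the simplest earlier proof we know of, is by Koucký and Saks [11]. Our account of it, and the comparison below, rest on the exposition in [6, Section 3.1]. Their algorithm works in rounds. Each round removes from every block the largest central part with equally many open and close parentheses, and the next round works on the string that remains. The idea of the analysis is an exchange argument: an optimal solution can be reworked, at bounded cost, to pair symbols inside the removed parts. The idea of choosing the instances without looking at types is theirs. Das, Gilbert, Hajiaghayi, Kociumaka and Saha [6] build on that analysis to obtain a dynamic reduction based on heavy paths.

Both of our tools have a history. Combining unpaired parentheses along a balanced binary tree is standard in parallel and dynamic recognition of Dyck languages [4, 9], and the tester of [12] also compares the unpaired parentheses of different intervals. Our key lemma is a special case of the stability of greedy matching under removal of a vertex, familiar from online matching [10, 5]. What we add is the observation that this stability alone bounds the cost of every instance in the tree.

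In other regimes, a constant factor is achievable in truly subquadratic time [7], and $d$ can be computed exactly in time $O(n)+\tilde O(d^3)$ [8].

### 1.2 Techniques & Roadmap

We write $\mathrm{ed}$ for string edit distance and $\triangle$ for symmetric difference.

**Definition 1.** An open parenthesis $a$ and the close parenthesis $\bar a$ of the same type are *congruent*. For a string $X$ of close parentheses, $\bar X$ is the reverse of $X$ with every symbol replaced by its congruent. Thus, for a string $Y$ of open parentheses, $YX$ is balanced exactly when $Y=\bar X$.

**Definition 2.** A *peak* is an open parenthesis immediately followed by a close parenthesis. Each block contains exactly one peak.

#### A Type-Blind Scan (Section 2)

Pair the parentheses with a stack, ignoring their types. One stray symbol can spoil every pair. In `([{])`, the scan pairs `{` with `]` and `[` with `)`, although deleting `{` balances the string. However, the *set* of paired positions hardly moves: it is $\{2,3,4,5\}$ before the deletion and $\{1,2,4,5\}$ after it. Lemma 4 shows that this always happens. We therefore compare sets of positions and never ask whether a symbol has the right partner.

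#### Main Algorithm (Section 3)

Split the string recursively, as in merge sort. When an interval $I$ is split into $L$ and $R$, give the pairs that cross the split to StrEdit as one instance. If $U(\cdot)$ denotes the set of unpaired positions, this instance occupies the set
$$U(L)\,\triangle\,U(R)\,\triangle\,U(I).$$
A deletion in $I$ changes two of the three terms, by one element each. In a balanced string the instance costs nothing. So its cost is at most twice the number of deletions that any fixed repair makes inside $I$. Summing over the levels of the recursion gives the theorem.

This replaces both the random walk of [13] and the exchange argument of [11]. After the preprocessing, one repair is fixed and never modified, and each instance is charged directly to an interval of it. No bound is carried from one level to the next.

**Theorem 1.** *For every $s$, there is an algorithm, deterministic apart from its calls to StrEdit, that runs in time $O(n)+\alpha(n)$ and turns $\sigma$ into a member of $\mathrm{Dyck}(s)$ by at most*
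$$2d\,\bigl(1+4\beta(n)\lceil\log_2(z+1)\rceil\bigr)$$
*deletions. Moreover $z\le 2d$, so the approximation factor $O(\beta(n)\log z)$ is also $O(\beta(n)\log OPT)$.*

Substituting known string algorithms gives the near-linear-time form [13, Theorem 4].

**Theorem 2.** *For every fixed $\epsilon>0$, the distance $d$ can be estimated in time $O(n^{1+\epsilon})$, with high probability, within a factor $O(\log z)\cdot(\log n)^{O(1/\epsilon)}$ using the algorithm of [2], and within a factor $O_\epsilon(\log z)$ using that of [3].*

## 2 Analysis of the Type-Blind Scan

We first erase adjacent pairs $a\bar a$ from $\sigma$ until none is left, which takes one pass with a stack. Call the result $w$; it has $z$ peaks. It suffices to balance $w$ by deletions, since putting the erased pairs back preserves balance.

Let $P$ be the set of positions of $w$, and let $w[A]$ be the subsequence of $w$ on $A\subseteq P$. The following routine lemma is proved in the Appendix.

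**Lemma 3.** *There is a set $E\subseteq P$ such that $w[P\setminus E]$ is balanced and $z\le|E|\le 2d$.*

We fix such a set $E$ for the analysis. The algorithm does not know it.

**Definition 3.** The *scan* of $A\subseteq P$ reads the positions of $A$ from left to right and maintains a set $S$ of positions, initially empty.

- If the current symbol is a close parenthesis and $S$ holds an open one, the scan *pairs* the current position with the rightmost open position in $S$, whatever its type, and removes the latter from $S$.
- Otherwise it adds the current position to $S$.

The final set $S$, which consists of the unpaired positions, is denoted $U(A)$.

This is the usual stack algorithm, and it has the usual properties.

- **(a)** The string $w[U(A)]$ consists of close parentheses followed by open ones, because a close parenthesis enters $S$ only when $S$ holds no open one.
- **(b)** If $w[A]$ is balanced, the scan finds its matching pairs. So $U(A)=\emptyset$, paired symbols are congruent, and any two pairs are nested or span disjoint intervals.
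- **(c)** For an interval $I$, the scan of $A\cap I$ makes exactly those pairs of the scan of $A$ that lie within $I$. Indeed, while an open position is in $S$, nothing to its left affects the scan.

**Lemma 4 (Stability).** *If $B\subseteq A\subseteq P$, then $|U(A)\triangle U(B)|\le|A\setminus B|$.*

*Proof.* By the triangle inequality, we may assume $B=A\setminus\{p\}$. Run the two scans side by side, and note that each step of a scan changes its set by exactly one element. The scans agree before $p$, and only one of them takes a step at $p$. At that point their sets differ in exactly one element. We show that this persists.

Let the two sets be $S$ and $S\cup\{q\}$, in either order. If the next step removes $q$ from the larger set, that set becomes $S$, while the other changes from $S$ by one element. Otherwise the next symbol is open, or neither set holds an open position, or both have the same rightmost open position. Then both scans add or remove the same position, and the sets still differ only in $q$. ∎

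## 3 Main Algorithm & Analysis

Cut $w$ in the middle of every peak, obtaining $z+1$ *segments*. A segment $I$ consists of close parentheses followed by open ones, so $U(I)=I$. The following procedure takes a union $I$ of consecutive segments, marks some of its positions for deletion, and returns $U(I)$ as a sorted list.

**Algorithm** Repair$(I)$:

1. If $I$ is a single segment, return $I$.
2. Split $I$ into a left part $L$ and a right part $R$, dividing its segments as evenly as possible. Compute the lists Repair$(L)$ and Repair$(R)$.
3. While the left list ends with an open parenthesis and the right list begins with a close parenthesis, remove both. Let $W_I$ be the set of removed positions. Put $Y_I=w[W_I\cap L]$ and $X_I=w[W_I\cap R]$.
4. Run StrEdit$(Y_I,\bar X_I)$. Mark each position of $W_I$ whose symbol is not aligned with an equal symbol.
5. Return the concatenation of what remains of the two lists.

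We call Repair$(P)$, also mark every position in the returned list, and delete all marked symbols.

To see that the procedure returns $U(I)$, consider the scan of $I$. After reading $L$, its set is $U(L)$. The close parentheses of $R$ that find no open parenthesis of $R$ waiting are exactly those in $U(R)$. They take the open parentheses of $U(L)$ from right to left, as long as any remain. By (a), this is what Step 3 does. In particular, $W_I$ consists of the positions in the pairs that have one end in $L$ and the other in $R$.

### 3.1 Analysis of the Approximation Factor

**Lemma 5.** *Every interval $I$ split by the algorithm satisfies $\mathrm{ed}(Y_I,\bar X_I)\le 2|E\cap I|$.*

*Proof.* Let $W^*$ be the analogue of $W_I$ in the repaired string. That is, $W^*$ consists of the positions in those pairs of the scan of $P\setminus E$ that have one end in $L$ and the other in $R$.

A position with no partner in its own half either has a partner in the other half or has none in $I$. So by (c),
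$$
\begin{aligned}
W_I&=U(L)\,\triangle\,U(R)\,\triangle\,U(I),\\
W^*&=U(L\setminus E)\,\triangle\,U(R\setminus E)\,\triangle\,U(I\setminus E).
\end{aligned}
$$
Applying Lemma 4 term by term gives
$$|W_I\triangle W^*|\le|E\cap L|+|E\cap R|+|E\cap I|=2|E\cap I|.$$

Put $Y=w[W^*\cap L]$ and $X=w[W^*\cap R]$. The pairs forming $W^*$ all span the split, so by (b) they are nested and congruent. Hence $Y=\bar X$. One insertion or deletion for each position of $W_I\triangle W^*$ turns $Y_I$ into $Y$ and $X_I$ into $X$. Therefore
$$\mathrm{ed}(Y_I,\bar X_I)\le \mathrm{ed}(Y_I,Y)+\mathrm{ed}(\bar X,\bar X_I)\le|W_I\triangle W^*|\le 2|E\cap I|. \qquad ∎$$

**Proof of Theorem 1.** The sets $W_I$, together with $U(P)$, partition $P$.

*The output is balanced.* Erase the sets $W_I$ from $w$ in the order in which the algorithm creates them. When the turn of $W_I$ comes, what is left of $I$ is $U(L)\cup U(R)$, so $W_I$ is contiguous in the remaining string. Its unmarked symbols form a balanced string, since they come from a common subsequence of $Y_I$ and $\bar X_I$. At the end only $U(P)$ remains, and all of it is marked. Thus the unmarked subsequence of $w$ can be reduced to the empty string by erasing balanced substrings, and so it is balanced.

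*Number of deletions.* Since $U(P\setminus E)=\emptyset$, Lemma 4 gives $|U(P)|\le|E|$. An alignment of cost $c$ leaves at most $2c$ symbols that are not aligned with an equal symbol. By Lemma 5, Step 4 therefore marks at most $4\beta(n)|E\cap I|$ positions. Each position lies in at most $h=\lceil\log_2(z+1)\rceil$ split intervals. Hence the number of deletions is at most
$$|E|+4\beta(n)\sum_I|E\cap I|\le|E|\,\bigl(1+4\beta(n)h\bigr),$$
and $z\le|E|\le2d$ by Lemma 3.

*Running time.* The preprocessing and the segments take time $O(n)$. With linked lists, each of the $z$ splits takes time $O(1+|W_I|)$ outside StrEdit. The calls to StrEdit take time $\sum_I\alpha(|W_I|)\le\alpha(n)$. ∎

### 3.2 Using Known String Algorithms

Some string algorithms return only a number $e_I$ with $\mathrm{ed}(Y_I,\bar X_I)\le e_I\le\beta(n)\,\mathrm{ed}(Y_I,\bar X_I)$. In that case we output
$$|U(P)|+2\sum_I e_I.$$
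The computation above shows that this value obeys the bound of Theorem 1. It is also at least $d$: the instances do not depend on the answers of StrEdit, and optimal alignments would balance $\sigma$ with at most this many deletions.

**Proof of Theorem 2.** For every fixed $\delta>0$, string edit distance on inputs of length $m$ can be estimated in time $O(m^{1+\delta})$, with probability at least $2/3$, within a factor $(\log m)^{O(1/\delta)}$ [2], and even within a factor depending only on $\delta$ [3]. Take $\delta=\epsilon/2$, and let each $e_I$ be the median of $O(\log n)$ independent runs. There are at most $n$ instances, so with high probability all the estimates are valid. The total time is $O(n^{1+\epsilon/2}\log n)=O(n^{1+\epsilon})$. ∎

**Note.** One call to StrEdit suffices if it accepts alphabets of size $n$. Label each symbol of $Y_I$ and $\bar X_I$ with $I$. Concatenate all the $Y_I$, and all the $\bar X_I$ in the same order. The two resulting strings have total length at most $n$, and by Lemma 5 their distance is at most $2h|E|$. Equal symbols carry equal labels, so an alignment of these strings gives a common subsequence in every instance. The proof of Theorem 1 then applies with the same bound, and $\alpha$ need only be nondecreasing.

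## 4 Conclusion

Saha's reduction follows from the stability of the set of unpaired parentheses, applied three times at each node of a binary recursion. Each level costs $O(\beta(n)\,OPT)$, so the logarithm in the approximation factor is just the depth of the recursion. We have not addressed her question of whether this logarithm can be removed.

## Appendix

**Proof of Lemma 3.** Removing a matching pair from a balanced string leaves it balanced.

Fix an alignment of cost $d$ between $\sigma$ and a balanced string $\sigma'$. Keep those matching pairs of $\sigma'$ in which both symbols are unedited symbols of $\sigma$. They form a balanced subsequence of $\sigma$. Every symbol of $\sigma$ that it omits was deleted, was substituted, or is the partner in $\sigma'$ of an inserted or substituted symbol. So it omits at most $2d$ symbols.

Now follow the preprocessing as it erases an adjacent pair $a\bar a$.

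- If the subsequence contains neither symbol, leave it unchanged.
- If it contains both, they are partners in it, and we drop both.
- If it contains exactly one, drop that symbol and its partner. One omitted symbol disappears and one is created.

The number of omitted symbols never grows, so we end with a set $E\subseteq P$ such that $|E|\le2d$ and $w[P\setminus E]$ is balanced.

Finally, the peaks of $w$ are disjoint, and each has the form $a\bar b$ with $a\ne b$. No balanced string contains such a substring. Hence $E$ meets every peak, and $z\le|E|$. ∎
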